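\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label = \roman*.}

\newcommand{\uM}{\underline{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\What}{\widehat{W}}
\newcommand{\bR}{{\overline{R}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Lotimes}[1]{\otimes^{\mathbb{L}}_{#1}}
\newcommand{\modV}{/^{\mathbb{L}}V}
\newcommand{\fpqc}{\mathrm{fpqc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\stacks}[1]{\cite[Tag \href{https://stacks.math.columbia.edu/tag/#1}{#1}]{Sta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spec}{Spec}
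\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Cartier--Dieudonn\'e classification]{A short proof of the Cartier--Dieudonn\'e classification of connected group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kothari and Mundinger classified commutative finite locally free group schemes with connected fibers over a $p$-nilpotent ring by complexes of modules over the Cartier ring. We give a shorter proof, in which the inverse equivalence is the derived tensor product with the formal Witt group.
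\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Fix a prime $p$ and a commutative ring $R$ in which $p$ is nilpotent, and write $C(R)$ for the category of commutative finite locally free $R$-group schemes with connected fibers. Our purpose is to give a short proof of the classification of $C(R)$ due to Kothari and Mundinger \cite{KM26}.

The statement needs some notation. For an $R$-algebra $S$, let $\What(S)$ be the group of $p$-typical Witt vectors whose components are nilpotent and almost all zero. The Cartier ring $\E = \E_R = \End(\What)^{\mathrm{op}}$ acts on $\What$ from the right. It contains $W(R)$ and elements $F$ and $V$, which act on $\What$ by the Witt vector Verschiebung and Frobenius respectively. Its elements are uniquely the sums $\sum_{n,m \geq 0} V^n[r_{nm}]F^m$ with $r_{nm} \in R$ and with finitely many nonzero terms for each $n$. In particular, $\E/V\E$ is an $(R,\E)$-bimodule, free over $R$ on the powers of $F$. For $Y \in D(\E)$, put
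\[ Y\modV^n = (\E/V^n\E) \Lotimes{\E} Y. \]
One calls $Y$ \emph{derived $V$-complete} if $Y \to R\varprojlim_n Y\modV^n$ is an isomorphism in $D(\Z)$.

Let $\bR = R/pR$, and let $\sigma$ be the endomorphism of $\E_\bR$ induced by the Frobenius of $\bR$. An $\E_\bR$-module $N$ maps to its twist $N^{(p)} = \E_\bR \otimes_{\sigma,\E_\bR} N$ by $x \mapsto V \otimes x$. Iterating gives Zink's \emph{$V$-divided Cartier module}
\[ \Div(N) = \colim \big(N \to N^{(p)} \to N^{(p^2)} \to \cdots\big). \]
We write $L\Div$ for the left derived functor of $\Div$.

\begin{theoremalpha}[Kothari--Mundinger]\label{theorem: main}
The Cartier--Dieudonn\'e functor
\[ \uM: C(R) \to D(\E), \qquad \uM(G) = \tau^{\leq 1}R\Hom_{\fpqc}(\What, G), \]
is fully faithful. An object $Y \in D(\E)$ lies in its essential image if and only if
\begin{enumerate}
\item $Y$ is derived $V$-complete;
\item $Y\modV$ is perfect over $R$, with tor-amplitude in $[0,1]$;
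\item $L\Div(\E_\bR \Lotimes{\E} Y) = 0$.
\end{enumerate}
\end{theoremalpha}

Our proof is organized around the left adjoint $\What \Lotimes{\E} -$ of $R\Hom_{\fpqc}(\What,-)$. Each $G \in C(R)$ is the kernel of an isogeny $K \to L$ of formal Lie groups, and $\uM(G)$ is the resulting complex of Cartier modules $[M(K) \to M(L)]$. A computation on tangent spaces shows that the left adjoint carries $M(K)$ back to $K$ and $M(L)$ back to $L$. Hence
\[ \What \Lotimes{\E} \uM(G) \cong G, \]
and full faithfulness follows by adjunction. As in \cite{KM26}, conditions i and ii say that $Y$ comes from a homomorphism $K \to L$, and condition iii says that this homomorphism is an isogeny.

\begin{remark}
Applying Cartier theory to a resolution of $G$ by formal Lie groups goes back to Oort \cite{Oor74}. Kothari and Mundinger credit Drinfeld with the construction of $\uM$ from such resolutions. The tensor product with $\What$, and the vanishing of its higher derived functors on Cartier modules, belong to Zink's treatment of Cartier theory \cite[Chapter IV]{Zin84}; see also Chai's presentation of that theory as a kind of Morita equivalence \cite{Cha04}. The characterization of isogenies by Frobenius and by $\Div$ is also due to Zink \cite[Theorems 5.25 and 5.26]{Zin84}. We prove the Tor vanishing and the isogeny criterion in the forms that we need.
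\end{remark}

\begin{remark}
The only earlier proof of Theorem \ref{theorem: main} that we know is the one in \cite{KM26}. We keep its reduction to two-term complexes and a few of its short arguments, which are credited where they occur, but we assume none of its results. There are five simplifications.
\begin{enumerate}
\item The adjunction replaces the comparison of $\Ext^1$ groups and the two-stage diagram chase that prove full faithfulness in \cite[Lemma 2.3.9 and Theorem 3.3.1]{KM26}.
\item We split an extension of $\What$ by a formal Lie group without proving that it is representable. So we do not need the formal Lie groups of countable type of \cite[\S\S2.1--2.3]{KM26}, or the Mittag-Leffler modules on which they rest.
\item We resolve $G$ by taking a quotient first and completing afterwards. This avoids the theorem on quotients of formal Lie groups \cite[Lemmas 3.1.4--3.1.5 and Theorem 3.1.6]{KM26}.
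\item One application of Nakayama's lemma to the module $H^1(Y)$ replaces the successive approximation of a map of complexes in \cite[Lemma 3.4.2]{KM26}.
\item The isogeny criterion is proved directly. This avoids both Zink's theory of isogenies and the comparison of two notions of isogeny in \cite[\S2.4]{KM26}.
\end{enumerate}
From Cartier theory we quote only the classical equivalence and the structure equations, both of which are also inputs to \cite{KM26}.
\end{remark}

In \S\ref{section: formal} we recall these two results, compute Tor and Ext for $\What$, and characterize isogenies. In \S\ref{section: classification} we construct the resolution and deduce Theorem \ref{theorem: main}.

\subsection*{Conventions}
All groups are commutative, and modules over $\E$ are left modules unless we say otherwise. A \emph{sheaf} is an abelian fpqc sheaf on the affine $R$-schemes in a fixed universe, and $\Ext$ and $R\Hom$ of sheaves refer to this topology. Complexes are graded cohomologically, and $[A \to B]$ sits in degrees $0$ and $1$. A bar denotes base change to $\bR$.

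A connected finite scheme over a field has one point. So a finite locally free group scheme lies in $C(R)$ exactly when its identity section is surjective, that is, when its (finitely generated) augmentation ideal is nilpotent. We use this without further comment.

\section{Formal groups and Cartier modules}\label{section: formal}

\subsection{Classical Cartier theory}

A \emph{formal Lie group} is a sheaf which, as a functor to pointed sets, is isomorphic to $S \mapsto \Nil(S) \otimes_R P$ for a finite projective $R$-module $P$. Here $\Nil(S)$ is the nilradical. The sheaf $\What$ has the same form, with $P$ free of countable rank.

Following \cite{Zin84}, a \emph{formal group} is a functor $H$ from nilpotent non-unital commutative $R$-algebras to abelian groups which is exact and preserves direct sums. Its tangent space is the $R$-module $\Lie H = H(R\epsilon)$, where $\epsilon^2 = 0$. Since a right exact functor on $R$-modules that preserves direct sums is a tensor product, there is an isomorphism
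\begin{equation}\label{eq: square zero}
H(\cN) \cong \cN \otimes_R \Lie H \qquad \text{when } \cN^2 = 0,
\end{equation}
natural in $\cN$ and in $H$.

Any sheaf $X$ gives a functor $X^\circ(\cN) = \ker(X(R \oplus \cN) \to X(R))$ on nilpotent algebras. Suppose that $X$ is $\What$ or a formal Lie group. Then $X^\circ(\cN) = \cN \otimes_R P$ as a pointed set, so $X^\circ$ is a formal group. Moreover,
\begin{equation}\label{eq: colimit}
X(S) = \colim_{\cN \subset S} X^\circ(\cN),
\end{equation}
where $\cN$ runs over the directed set of nilpotent ideals of $S$. Consequently, for every sheaf $X'$, restriction is a bijection
\begin{equation}\label{eq: restriction}
\Hom(X,X') \cong \Hom(X^\circ, X'^\circ).
\end{equation}
Its inverse sends a map $X^\circ \to X'^\circ$ to the composite $X(S) = \colim X^\circ(\cN) \to \colim X'^\circ(\cN) \to X'(S)$.

An $\E$-module $C$ is \emph{$V$-reduced} if $V$ is injective on $C$ and $C = \varprojlim_n C/V^nC$. By the $V$-adic filtration, a map of $V$-reduced modules which is surjective (resp.\ bijective) modulo $V$ is itself surjective (resp.\ bijective).

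\begin{theorem}[Cartier; {\cite[Theorem 4.23, Lemma 4.18, Theorem 2.31 and its proof]{Zin84}}]\label{theorem: Cartier}
The functor $M(H) = \Hom(\What^\circ, H)$ is an equivalence between formal groups and $V$-reduced $\E$-modules $C$ with $C/VC$ flat over $R$. Evaluation at the Teichm\"uller vector $[\epsilon]$ identifies $M(H)/VM(H)$ with $\Lie H$. If $\Lie H$ is finite projective, then $H$ is isomorphic to $\cN \mapsto \cN \otimes_R \Lie H$ as a set-valued functor.
\end{theorem}

In view of \eqref{eq: colimit} and \eqref{eq: restriction}, the functor $M(K) = \Hom(\What,K)$ is therefore an equivalence between formal Lie groups and $V$-reduced modules $C$ with $C/VC$ finite projective. For a homomorphism $f: K \to L$ of formal Lie groups, we put
\[ M_f = [M(K) \to M(L)]. \]

\begin{theorem}[Structure equations; {\cite[Theorem 4.39 and the text preceding it]{Zin84}}]\label{theorem: structure}
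Let $e_1,\dots,e_r$ be the standard basis of $\E^r$. For any elements $a_{inj} \in W(R)$, the $\E$-linear map
\[ \varphi: \E^r \to \E^r, \qquad \varphi(e_i) = Fe_i - \sum_{j=1}^r \Big(\sum_{n \geq 0} V^n a_{inj}\Big) e_j, \]
is injective. Its cokernel $C$ is $V$-reduced, and the $e_i$ map to a basis of $C/VC$. Every $V$-reduced module $C$ with $C/VC$ free of rank $r$ arises in this way.
\end{theorem}

The following consequence is standard; we argue as in \cite[Lemma 2.4.9]{KM26}.

\begin{corollary}\label{corollary: base change}
Let $K$ be a formal Lie group. Then $M(K)$ is finitely presented over $\E$, and for each ring map $R \to S$ the natural map $\E_S \Lotimes{\E} M(K) \to M(K_S)$ is an isomorphism.
\end{corollary}

\begin{proof}
Both assertions pass to direct summands. After adding to $K$ a suitable additive group $\Nil(-) \otimes_R Q$, we may assume that $\Lie K$ is free. Then $M(K)$ is resolved by a map $\varphi$ as in Theorem \ref{theorem: structure}, and $\E_S \otimes_\E \varphi$ is a map of the same kind over $S$. So $\E_S \Lotimes{\E} M(K)$ is a $V$-reduced module in degree $0$. Modulo $V$, its map to $M(K_S)$ is the isomorphism $S \otimes_R \Lie K \to \Lie K_S$.
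\end{proof}

\subsection{Tor and Ext for the formal Witt group}

The functor $\What \otimes_\E -$ from $\E$-modules to sheaves is left adjoint to $\Hom(\What,-)$. Its left derived functor, computed by free resolutions of modules, is thus left adjoint to $R\Hom(\What,-)$.

\begin{proposition}\label{prop: Tor}
For a formal Lie group $K$, the evaluation map $\What \Lotimes{\E} M(K) \to K$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose a free resolution $P^\bullet \to M(K)$. By \eqref{eq: colimit}, it is enough to show that
\[ Q(\cN) = \big(\cdots \to \What^\circ(\cN) \otimes_\E P^{-1} \to \What^\circ(\cN) \otimes_\E P^0 \to K^\circ(\cN) \to 0\big) \]
is acyclic for each nilpotent algebra $\cN$. Every term is an exact functor of $\cN$. Filtering $\cN$ by its powers, we may therefore assume $\cN^2 = 0$, and then $Q(\cN) = \cN \otimes_R Q(R\epsilon)$ by \eqref{eq: square zero}.

By Theorem \ref{theorem: Cartier}, $\Lie \What = \E/V\E$ and $\Lie K = M(K)/VM(K)$. So $Q(R\epsilon)$ is the reduction modulo $V$ of the acyclic complex $P^\bullet \to M(K) \to 0$. As $V$ is injective on each term of the latter, $Q(R\epsilon)$ is acyclic. It is also a bounded above complex of projective $R$-modules. Hence it is contractible, and so is $\cN \otimes_R Q(R\epsilon)$.
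\end{proof}

The next result is the finite-dimensional case of \cite[Proposition 2.3.7]{KM26}. The first paragraph of the proof is the usual deformation argument for torsors, as in \cite[Lemma 2.2.2]{KM26}.

\begin{proposition}\label{prop: Ext}
For a formal Lie group $K$, we have $\Ext^1(\What,K) = 0$.
\end{proposition}

\begin{proof}
Let $0 \to K \to X \to \What \to 0$ be an extension of sheaves. We claim that $X \to \What$ is formally smooth. Let $I \subset S$ be a square-zero ideal, let $w \in \What(S)$, and let $x \in X(S/I)$ lie over $w$. For a flat $S$-algebra $S'$, consider the points of $X(S')$ which lie over $w$ and reduce to $x$ in $X(S'/IS')$. Such points exist fpqc-locally, because $w$ lifts locally to $X$ and $K(S') \to K(S'/IS')$ is surjective. They therefore form a torsor under
\[ S' \mapsto \ker\big(K(S') \to K(S'/IS')\big) = IS' \otimes_R \Lie K = S' \otimes_S (I \otimes_R \Lie K). \]
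This sheaf is quasi-coherent and $\Spec S$ is affine, so the torsor is trivial by faithfully flat descent. The claim follows.

Applying the claim to the nilpotent thickening $R \oplus \cN \to R$ and the point $0 \in X(R)$, we find that
\[ 0 \to K^\circ(\cN) \to X^\circ(\cN) \to \What^\circ(\cN) \to 0 \]
is exact for every $\cN$. The outer functors are exact and preserve direct sums, hence so does the middle one. Thus $X^\circ$ is a formal group. By Theorem \ref{theorem: Cartier}, $M(X^\circ) \to M(\What^\circ) = \E$ is a map of $V$-reduced modules which is surjective modulo $V$, so it is surjective. By \eqref{eq: restriction}, a preimage of $1$ splits the extension.
\end{proof}

\subsection{Isogenies and Frobenius}

\begin{definition}
An \emph{isogeny} is a homomorphism of formal Lie groups which is an epimorphism of sheaves and whose kernel lies in $C(R)$.
\end{definition}

To recognize isogenies we use the flatness of relative global complete intersections: an algebra $S[t_1,\dots,t_n]/(h_1,\dots,h_c)$ whose nonempty fibers over $S$ have dimension $n-c$ is flat over $S$ \stacks{00SW}.

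\begin{lemma}\label{lemma: flat}
Let $S$ be a ring, and let $J \subset S[[x_1,\dots,x_d]]$ be an ideal which is generated by $d$ elements and contains a power of $\fm = (x_1,\dots,x_d)$. Then $B = S[[x]]/J$ is finite locally free over $S$.
\end{lemma}

\begin{proof}
Say $\fm^n \subset J$. Then $B$ is the quotient of $S[x]/\fm^n$ by a finitely generated ideal, so it is a finitely presented $S$-module. Choose polynomials $h_1,\dots,h_d$ congruent to the generators of $J$ modulo $\fm^{n+1}$, and set $A = S[x]/(h_1,\dots,h_d)$. Then $A/\fm^{n+1}A = B = A/\fm^nA$. So the finitely generated ideal $\fm^nA$ equals its own square, and is generated by an idempotent. Hence $B = A[z]/(uz-1)$ for some $u \in A$. This presents the finite $S$-algebra $B$ with $d+1$ generators and $d+1$ relations, so $B$ is flat.
\end{proof}

For a formal Lie group $K$, write $K_i = \ol{K}^{(p^i)}$, and let $\Fr: K_i \to K_{i+1}$ be the relative Frobenius.

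\begin{proposition}\label{prop: isogeny}
For a homomorphism $f: K \to L$ of formal Lie groups, the following are equivalent:
\begin{enumerate}
\item $f$ is an isogeny;
\item for some $m \geq 0$ there is a homomorphism $g: L_0 \to K_m$ with $g \circ \ol{f} = \Fr^m$ and $\ol{f}^{(p^m)} \circ g = \Fr^m$;
\item $L\Div(\E_\bR \Lotimes{\E} M_f) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
i $\Rightarrow$ ii. The augmentation ideal of $\ker \ol{f}$ is nilpotent, so $\Fr^m$ kills $\ker \ol{f}$ for large $m$. Then $\Fr^m = g \circ \ol{f}$ for some $g$. The second identity may be checked after precomposition with the epimorphism $\ol{f}$, where it is the naturality of Frobenius.

ii $\Rightarrow$ i. The assertion is local on $\Spec R$, so we may assume that $R \neq 0$ and that $K$ and $L$ have coordinates $x_1,\dots,x_d$ and $y_1,\dots,y_{d'}$. Then $f$ and $g$ are given by power series without constant term, and the two identities yield
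\[ x_i^{p^m} \in (p, f_1,\dots,f_{d'}) \subset R[[x]], \qquad y_j^{p^m} \in (g_1,\dots,g_d) \subset \bR[[y]]. \]
Over a residue field of $R$, Krull's height theorem now gives $d \leq d'$ and $d' \leq d$.

Let $b = (b_1,\dots,b_d) \in L(S)$. Since $p$ and the $b_j$ are nilpotent, the ideal $J = (f_1 - b_1, \dots, f_d - b_d)$ of $S[[x]]$ contains a power of each $x_i$. So the fiber of $f$ over $b$ is $\Spec S[[x]]/J$, which is finite locally free over $S$ by Lemma \ref{lemma: flat}. It surjects onto $\Spec S$, since it has the point $x = 0$ over $S_{\red}$. Thus $f$ is an epimorphism, and the case $b = 0$ shows that $\ker f \in C(R)$.

ii $\Leftrightarrow$ iii. Apply Corollary \ref{corollary: base change} to $R \to \bR$ and to the powers of the Frobenius of $\bR$. It shows that $\E_\bR \Lotimes{\E} M(K) = M(K_0)$, and that the $i$th derived twist of this module is $M(K_i)$. The transition maps defining $\Div$ become the maps $M(\Fr)$, because for $\gamma: \What \to K_i$ we have $\Fr \circ \gamma = \gamma^{(p)} \circ \Fr = V\gamma^{(p)}$. The same holds for $L$. Since filtered colimits are exact, iii says that
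\[ \Phi: \colim_i M(K_i) \to \colim_i M(L_i) \]
is bijective. If ii holds, the twists of $g$ induce an inverse of $\Phi$.

Conversely, suppose that $\Phi$ is bijective. As $M(L_0)$ is finitely presented, the map $M(L_0) \to \colim_i M(K_i)$ given by $\Phi^{-1}$ factors through some $M(K_m)$. By Theorem \ref{theorem: Cartier}, the factorization comes from a homomorphism $g: L_0 \to K_m$. On Cartier modules, both identities in ii hold after passing to the colimits. Since $M(K_0)$ and $M(L_0)$ are finitely generated, they hold once we increase $m$ and compose $g$ with the corresponding power of $\Fr$.
\end{proof}

\section{The classification of connected group schemes}\label{section: classification}

\subsection{Resolutions by formal Lie groups}

We obtain the resolution of \cite[Corollary 3.1.7]{KM26} by completing B\'egueri's smooth resolution \cite[Proposition 2.2.1]{Beg80}, whose construction we recall in the first paragraph of the proof.

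\begin{proposition}\label{prop: resolution}
Every $G \in C(R)$ is the kernel of an isogeny.
\end{proposition}

\begin{proof}
Let $G^\vee$ be the Cartier dual of $G$, and put $A(S) = (S \otimes_R \mathcal{O}(G^\vee))^\times$. This is the locus in a vector bundle where the norm is invertible, so $A$ is a smooth affine group scheme. By Cartier duality, $G$ is its closed subgroup of group-like elements. The quotient of an affine scheme by a free action of a finite locally free group scheme is affine, and the quotient map is a torsor \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}. So we have an exact sequence $0 \to G \to A \to B \to 0$ with $B$ affine. Moreover $B$ is smooth, since it receives a faithfully flat, finitely presented map from a smooth $R$-scheme \stacks{05B5}.

By smoothness, the completions along the identity
\[ K(S) = \ker\big(A(S) \to A(S_{\red})\big), \qquad L(S) = \ker\big(B(S) \to B(S_{\red})\big) \]
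are formal Lie groups. Since $G(S_{\red}) = 0$, the map $A(S_{\red}) \to B(S_{\red})$ is injective. So $K$ is the full preimage of $L$ in $A$, and $0 \to G \to K \to L \to 0$ is exact.
\end{proof}

\subsection{Full faithfulness}

For $G \in C(R)$, the map $\uM(G) \to R\Hom(\What,G)$ corresponds by adjunction to a map
\[ \varepsilon_G: \What \Lotimes{\E} \uM(G) \to G \]
in the derived category of sheaves, which is natural in $G$.

\begin{proposition}\label{prop: counit}
Let $f: K \to L$ be an isogeny with kernel $G$. Then $\uM(G) \cong M_f$, and $\varepsilon_G$ is an isomorphism.
\end{proposition}

\begin{proof}
For a bounded complex of sheaves $X$, let $M(X)$ be the complex obtained by applying $\Hom(\What,-)$ to each term. Consider the canonical map and its adjoint, the evaluation map:
\[ u_X: M(X) \to R\Hom(\What,X), \qquad v_X: \What \Lotimes{\E} M(X) \to X. \]
For $X = K$ and for $X = L[-1]$, the cone of $u_X$ lies in $D^{\geq 2}$ by Proposition \ref{prop: Ext}, and $v_X$ is an isomorphism by Proposition \ref{prop: Tor}. Both properties pass to $X = [K \to L]$ through the termwise split sequence $0 \to L[-1] \to X \to K \to 0$. This $X$ is quasi-isomorphic to $G$, and $M(X) = M_f$ lies in $D^{\leq 1}$. So $u_X$ identifies $M_f$ with $\tau^{\leq 1}R\Hom(\What,G)$, and under this identification $\varepsilon_G = v_X$.
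\end{proof}

\begin{theorem}\label{theorem: fully faithful}
The functor $\uM: C(R) \to D(\E)$ is fully faithful, and $\What \Lotimes{\E} -$ is a quasi-inverse on its essential image.
\end{theorem}

\begin{proof}
Let $G, G' \in C(R)$. Since $\uM(G) \in D^{\leq 1}$, truncation and adjunction give
\[ \Hom(\uM(G),\uM(G')) = \Hom\big(\uM(G), R\Hom(\What,G')\big) = \Hom\big(\What \Lotimes{\E} \uM(G), G'\big). \]
By naturality of $\varepsilon$, this bijection sends $\uM(h)$ to $h \circ \varepsilon_G$ for each $h: G \to G'$. By Propositions \ref{prop: resolution} and \ref{prop: counit}, $\varepsilon_G$ is an isomorphism. Both assertions follow.
\end{proof}

\subsection{The essential image}

Left multiplication by $V$ is injective on $\E$, so $Y\modV^n = \Z[V]/(V^n) \Lotimes{\Z[V]} Y$ is the cone of $V^n$ on $Y$. Thus derived $V$-completeness is the usual derived completeness of $Y$ over the commutative ring $\Z[V]$, for the ideal $(V)$. We use three standard facts about this notion \stacks{091N}.
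\begin{itemize}
\item A complex is derived complete if and only if its cohomology modules are.
\item Derived complete modules are closed under kernels, cokernels and extensions, and include all modules $N$ with $N = \varprojlim_n N/V^nN$.
\item (Nakayama's lemma.) A derived complete module $N$ with $N = VN$ is zero.
\end{itemize}
Together with the long exact sequence of the cone of $V$, they show that for derived $V$-complete $Y$,
\begin{equation}\label{eq: Nakayama}
H^i(Y\modV) = 0 \quad \Longrightarrow \quad H^i(Y) = 0 \text{ and $V$ is injective on } H^{i+1}(Y).
\end{equation}

\begin{lemma}\label{lemma: cover}
Let $N$ be a derived $V$-complete $\E$-module such that $N/VN$ is finitely generated over $R$. Then $N$ is a quotient of $\coker \varphi$ for some $\varphi$ as in Theorem \ref{theorem: structure}.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r \in N$ generate $N/VN$. Make $\Pi = \prod_{n \geq 0} W(R)^r$ into a $V$-adically complete $\Z[V]$-module by setting $V(a_0,a_1,\dots) = (0,a_0,a_1,\dots)$. Define
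\[ \theta: \Pi \to N, \qquad \theta\big((a_{nj})_{n,j}\big) = \sum_{j=1}^r \Big(\sum_{n \geq 0} V^n a_{nj}\Big) x_j. \]
The infinite sums are formed in $\E$, so this makes sense even if $N$ is not $V$-adically separated. The map $\theta$ is $\Z[V]$-linear and surjective modulo $V$. Its cokernel is derived complete, hence zero by Nakayama's lemma. In particular, $Fx_i = \theta((a_{inj})_{n,j})$ for some $a_{inj} \in W(R)$. For the corresponding $\varphi$, the assignment $e_i \mapsto x_i$ defines an $\E$-linear map $\coker \varphi \to N$, which is surjective because $\theta$ is.
\end{proof}

We now pass to a fiber, as in the inductive step of \cite[Theorem 3.4.3]{KM26}.

\begin{proposition}\label{prop: two term}
An object $Y \in D(\E)$ satisfies conditions i and ii of Theorem \ref{theorem: main} if and only if $Y \cong M_f$ for a homomorphism $f: K \to L$ of formal Lie groups.
\end{proposition}

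\begin{proof}
The terms of $M_f$ are $V$-reduced, so $M_f$ is derived $V$-complete and $M_f\modV = [\Lie K \to \Lie L]$.

Conversely, let $Y$ satisfy i and ii. By \eqref{eq: Nakayama}, $Y$ has cohomology only in degrees $0$ and $1$. The module $N = H^1(Y)$ is derived $V$-complete, and $N/VN = H^1(Y\modV)$ is finitely generated, being the top cohomology of a perfect complex. Lemma \ref{lemma: cover} gives a surjection $C = \coker \varphi \to N$. The obstruction to lifting it to a map $C \to Y[1]$ lies in $\Ext^2_\E(C,H^0(Y))$, which vanishes because $C$ has a free resolution of length one. Choose a lift and complete it to a distinguished triangle
\[ Y \to C' \to C \to Y[1]. \]
Then $C'$ is derived $V$-complete, and $C'\modV$ is perfect with tor-amplitude in $[0,1]$, since both properties hold for $Y$ and $C$. So $C'\modV$ is represented by a complex $[P^0 \to P^1]$ of finite projective $R$-modules \stacks{0658}. The differential is surjective, because
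\[ H^1(C'\modV) = \coker(C/VC \to N/VN) = 0. \]
Thus $C'\modV$ is a finite projective module in degree $0$. By \eqref{eq: Nakayama}, $C'$ is a module in degree $0$ on which $V$ is injective, and derived completeness then says that $C' = \varprojlim_n C'/V^nC'$. By Theorem \ref{theorem: Cartier}, the map $C' \to C$ comes from a homomorphism $f$ of formal Lie groups, and $Y \cong [C' \to C] = M_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Full faithfulness is Theorem \ref{theorem: fully faithful}. By Propositions \ref{prop: resolution} and \ref{prop: counit}, the essential image consists of the objects isomorphic to $M_f$ for an isogeny $f$. By Propositions \ref{prop: two term} and \ref{prop: isogeny}, these are exactly the objects satisfying i, ii and iii.
\end{proof}

\end{document}
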